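\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\WA}{\mathrm{WA}}

\begin{document}

\title[A short proof of Liang's theorems]{From rational points to 0-cycles:\\ a short proof of Liang's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Key words}: zero-cycles, Brauer--Manin obstruction, weak approximation, rationally connected varieties}
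\thanks{\textit{MSC 2020}: 14G12 (11G35, 14C25, 14M22)}

\begin{abstract}
Let $X$ be a rationally connected variety over a number field. Liang proved that if the Brauer--Manin obstruction controls the rational points of $X$ over every finite extension, then it controls the 0-cycles, and the local-global sequence $(E)$ of Chow groups is exact. We give a short proof of his two main theorems under their original hypotheses. It uses no fibration, no moving lemma and no form of Hilbert's irreducibility theorem, and it treats 0-cycles of all degrees at once. The behaviour of the Brauer group under field extension is read from the invariants of one Galois module, and an Eisenstein polynomial provides an extension that preserves these invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{The Brauer--Manin pairing}

Let $X$ be a smooth, proper, geometrically integral variety over a number field $k$, and put $X_v=X_{k_v}$ for each place $v$. A class $b\in\Br(X)=H^2(X,\mathbb{G}_m)$ can be evaluated at a closed point of $X_v$ and then corestricted to $k_v$. By linearity this defines $\langle z_v,b\rangle\in\Br(k_v)$ for every 0-cycle $z_v$ on $X_v$. We write $\{z_v\}\perp\Br(X)$ when
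\[
\sum_v\inv_v\langle z_v,b\rangle=0\quad\text{for all }b\in\Br(X).
\]
By the reciprocity law, this holds for the family defined by a global 0-cycle. The families of local points orthogonal to $\Br(X)$ form a closed subset $X(\mathbb{A}_k)^{\Br}$ of $\prod_vX(k_v)$.

Let $\delta$ be an integer. Weak approximation with Brauer--Manin obstruction for 0-cycles of degree $\delta$ is the following property of $X$.
\begin{enumerate}
\item[$(\WA^\delta)$] Whenever $\{z_v\}\perp\Br(X)$ is a family of 0-cycles of degree $\delta$, $S$ is a finite set of places and $n\geq1$, some 0-cycle $z$ of degree $\delta$ on $X$ satisfies $z=z_v$ in $\CH_0(X_v)/n$ for all $v\in S$.
\end{enumerate}

\subsection*{The local-global sequences}

Let $\CH_0'(X_v)$ be $\CH_0(X_v)$ if $v$ is finite, and the cokernel of the norm $\CH_0(X_{\bar k_v})\to\CH_0(X_v)$ if $v$ is archimedean. Let $A_0\subset\CH_0$ be the subgroup of classes of degree $0$, and put $G^\wedge=\varprojlim_nG/n$ for an abelian group $G$. The pairing yields two complexes
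\[
\CH_0(X)^\wedge\to\prod_v\CH_0'(X_v)^\wedge\to\Hom(\Br(X),\Q/\Z),\tag{$E$}
\]
\[
A_0(X)^\wedge\to\prod_vA_0(X_v)^\wedge\to\Hom(\Br(X),\Q/\Z).\tag{$E_0$}
\]
Conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito, in the formulation of van Hamel and Wittenberg, predict that both are exact; see \cite{CT95} and \cite[\S1.1]{Wit}.

\subsection*{Main results}

Each of the following five conditions is required to hold \emph{for every finite extension} $K/k$.
\begin{description}
\item[\textup{(pt-HP)}] If $X(\mathbb{A}_K)^{\Br(X_K)}$ is non-empty, so is $X(K)$.
\item[\textup{(pt-WA)}] $X(K)$ is dense in $X(\mathbb{A}_K)^{\Br(X_K)}$.
\item[\textup{(0cyc-HP)}] If $X_K$ has a family of local 0-cycles of degree $1$ orthogonal to $\Br(X_K)$, it has a 0-cycle of degree $1$.
\item[\textup{(0cyc-WA)}] $X_K$ satisfies $(\WA^1)$.
\item[\textup{(Exact)}] $(E)$ and $(E_0)$ are exact for $X_K$.
\end{description}
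With $\Xb=X_{\bar k}$, we also consider the geometric hypothesis
\[
\NS(\Xb)\text{ is torsion-free and }H^1(\Xb,\mathcal{O}_{\Xb})=H^2(\Xb,\mathcal{O}_{\Xb})=0.\tag{H}
\]
We reprove the two main theorems of \cite{Lia}.

\begin{thmA}[Liang]
For every $X$, both \textup{(0cyc-HP)} and \textup{(0cyc-WA)} follow from \textup{(Exact)}. For rationally connected $X$, conversely, \textup{(Exact)} follows from \textup{(0cyc-WA)}.
\end{thmA}

\begin{thmB}[Liang]
Suppose that $X$ satisfies \textup{(H)}, as rationally connected varieties do. Then $\textup{(pt-HP)}\Rightarrow\textup{(0cyc-HP)}$ and $\textup{(pt-WA)}\Rightarrow\textup{(0cyc-WA)}$.
\end{thmB}

As in \cite{Lia}, these theorems give the exactness of $(E)$ for smooth compactifications of the homogeneous spaces for which Borovoi \cite{Bor} proved (pt-WA).

\subsection*{Earlier proofs versus the present one}

We keep Liang's guiding idea. One makes the local 0-cycles effective and of equal degree, and turns them into an adelic point over an extension $K/k$ that creates no new Brauer classes.

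Liang carries this out by the fibration method on $X\times\mathbb{P}^1\to\mathbb{P}^1$, with a moving lemma. He compares Brauer groups following Harari \cite{Har}. He treats degree $1$ first, and then repeats the argument in degree $\delta$ with a Hilbert irreducibility theorem for 0-cycles. The same method is used in \cite{Ier,BN,Zha}. Other routes pass through the general fibration theorem of Harpaz and Wittenberg \cite{HW}, or through the Brauer groups of symmetric products \cite{LLZ}.

The closest work is Balestrieri's recent paper on descent for 0-cycles. In \cite[Lemma 3.3]{Bal} she views an effective local 0-cycle as a point with values in an \'etale algebra, so that nothing has to be moved. We use this device in \S\ref{ss:lift}. She obtains the field $K$ from Liang's irreducibility theorem. The present proof is simpler than Liang's, even with her lemma inserted in it, in three respects.
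\begin{enumerate}
\item The comparison of Brauer groups becomes an equality $M^{\Gamma_K}=M^{\Gamma_k}$ of Galois invariants, where $M=H^2(\Xb,\Q/\Z(1))$. This replaces the simultaneous control of $H^1(K,\Pic(\Xb))$, of $\Br(\Xb)^{\Gamma_K}$ and of a differential with values in $H^2(K,\Pic(\Xb))$, followed by the five lemma.
\item Eisenstein's criterion replaces the irreducibility theorem. Liang already suggests an Eisenstein polynomial to make $K$ a field. At a suitable place, it also gives the required linear disjointness, whatever the degree.
\item Consequently, a single construction proves Theorem B and the passage from degree $1$ to degree $\delta$ needed for Theorem A.
\end{enumerate}
The tools themselves are classical. Brauer classes are lifted to cohomology with finite coefficients in \cite{SZ}, for example, and \cite[Lemma 3.2]{Bal} compares Picard groups of linear groups through Galois invariants. The formal arguments of \S\ref{s:E} and \S\ref{ss:RC} are adapted from Wittenberg \cite[Remarques 1.1]{Wit}.

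\subsection*{Organization of the article}

Section \ref{s:prelim} states the results that we quote; none of them originates in \cite{Lia}. The first half of Theorem A is proved in \S\ref{s:E}, and the rest of both theorems in \S\ref{s:main}. The remarks in \S\ref{s:rem} are not needed for these proofs. They show that the argument also covers K3 surfaces.

\section{Notation and quoted results}\label{s:prelim}

Throughout, $X$ and $k$ are as above. Cohomology is \'etale or Galois cohomology, and $\Gamma_K=\Gal(\bar k/K)$. We fix a closed point $P$ of $X$ and let $e$ be its degree. The hypotheses of Theorems A and B are preserved by finite extension of $k$, so \emph{it is enough to prove their conclusions over $k$ itself}.

\subsection{Norms of 0-cycles}

For a finite extension $F'/F$ of fields containing $k$, let $N_{F'/F}:Z_0(X_{F'})\to Z_0(X_F)$ be the push-forward of 0-cycles. It respects rational equivalence and multiplies degrees by $[F':F]$. Let $K/k$ be finite. Since $K\otimes_kk_v=\prod_{w\mid v}K_w$, we have
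\begin{equation}\label{eq:norm}
(N_{K/k}\,c)_{k_v}=\sum_{w\mid v}N_{K_w/k_v}(c_{K_w})\qquad\text{for }c\in Z_0(X_K).
\end{equation}
Since corestriction preserves local invariants, we also have
\begin{equation}\label{eq:inv}
\inv_wb(x)=\inv_v\langle N_{K_w/k_v}\,x,b\rangle\qquad\text{for }x\in X(K_w),\ b\in\Br(X).
\end{equation}

\subsection{Brauer groups}

The group $\Br(X)$ is torsion because $X$ is regular. We use three further classical facts.
\begin{enumerate}
\item[(B1)] For a number field $K$, one has $H^3(K,\bar K^*)=0$ \cite[\S11.4]{Tate}.

\item[(B2)] Under (H), the group $\Pic(\Xb)$ is free of finite rank and $\Br(\Xb)$ is finite. Hence $\Br(X)/\Br(k)$ is finite, since the kernel of its map to $\Br(\Xb)$ embeds in the finite group $H^1(k,\Pic(\Xb))$. See \cite[Theorem 5.5.2]{CTS}. Rationally connected varieties satisfy (H) \cite[Corollary 4.18]{Deb}.

\item[(B3)] Let $B\subset\Br(X)$ be finite. For almost all $v$, the set $X(k_v)$ is non-empty, and $b(x)=0$ for all $b\in B$ and all points $x$ of $X$ over finite extensions $F$ of $k_v$. The first assertion follows from the Lang--Weil estimate and Hensel's lemma. For the second, extend $B$ to a proper model of $X$ over a ring of $S$-integers and use $\Br(\mathcal{O}_F)=0$.
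\end{enumerate}

\subsection{Chow groups}

The next three results are also quoted from the literature in \cite{Lia}.
\begin{enumerate}
\item[(C1)] If $F\supset k$ is a local field and $n\geq1$, the map $X(F)\to\CH_0(X_F)/n$ is locally constant \cite[Lemme 1.8]{Wit}.

\item[(C2)] If $X$ is rationally connected, some integer $m\geq1$ kills $A_0(X_F)$ for all fields $F\supset k$ \cite[Proposition 11]{CT05}.

\item[(C3)] If $X$ is rationally connected, then $A_0(X_v)=0$ for almost all $v$ \cite[Theorem 5 and Corollary 9]{KS}.
\end{enumerate}
Where a reference in this section assumes projectivity, choose a birational morphism $X'\to X$ with $X'$ smooth and projective. It preserves (H), the Brauer groups and the groups $\CH_0$. For a local field $F$, the map $X'(F)\to X(F)$ is a continuous surjection of compact Hausdorff spaces, so local constancy descends.

\section{From the exactness of $(E)$ to weak approximation}\label{s:E}

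No geometric hypothesis is made in this section.

\subsection{Archimedean places}\label{ss:arch}

Let $v$ be archimedean. The group $\CH_0'(X_v)$ is killed by $2$, since base change to $\bar k_v$ followed by the norm is multiplication by $[\bar k_v:k_v]$. By comparing degrees, we see that the kernel of $A_0(X_v)\to\CH_0'(X_v)$ is $N_{\bar k_v/k_v}A_0(X_{\bar k_v})$. \emph{This kernel is divisible.} Indeed, any two closed points of $X_{\bar k_v}$ lie in the image of a smooth proper connected curve, so $A_0(X_{\bar k_v})$ is generated by images of Jacobians. It follows that $A_0(X_v)^\wedge$ is the image of $A_0(X_v)$ in $\CH_0'(X_v)=\CH_0'(X_v)^\wedge$.

\subsection{Proof of the first half of Theorem A}

For a field $F\supset k$, choose a 0-cycle $c_F$ of minimal positive degree on $X_F$. Then $\CH_0(X_F)=A_0(X_F)\oplus\Z c_F$, and therefore
\begin{equation}\label{eq:split}
\CH_0(X_F)^\wedge=A_0(X_F)^\wedge\oplus\Zh c_F.
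\end{equation}
As $\Zh$ is torsion-free, the first summand is the kernel of the degree map to $\Zh$.

\begin{prop}\label{p:E}
If $(E)$ is exact for $X$, then $(E_0)$ is exact and $(\WA^\delta)$ holds for every $\delta\in\Z$.
\end{prop}

\begin{proof}
By \eqref{eq:split} and \S\ref{ss:arch}, the middle term of $(E_0)$ embeds in that of $(E)$. An element of $\CH_0(X)^\wedge$ that maps into it has degree $0$, as one sees at a finite place, and so lies in $A_0(X)^\wedge$. Thus $(E_0)$ is exact.

Let $\{z_v\}\perp\Br(X)$ have degree $\delta$, and let $n\geq1$. Exactness of $(E)$ gives a 0-cycle $z$ on $X$ with $z=z_v$ in $\CH_0'(X_v)/2ne$ for all $v$. Any finite place shows that $\deg z\equiv\delta\pmod{2ne}$. After adding a multiple of $2nP$ to $z$, we have $\deg z=\delta$ and $z=z_v$ in $\CH_0'(X_v)/2n$ for all $v$. This suffices at the finite places. At an archimedean place, $z-z_v$ lies in the divisible kernel of \S\ref{ss:arch}, so it vanishes in $\CH_0(X_v)/n$ as well.
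\end{proof}

Taking $\delta=1$ shows that (Exact) implies (0cyc-WA). The latter contains (0cyc-HP) as the case $S=\emptyset$.

\section{From rational points to 0-cycles}\label{s:main}

\subsection{Brauer classes and Galois invariants}

Let $\mu=\varinjlim\mu_n$ be the sheaf of all roots of unity, and consider the discrete $\Gamma_k$-module
\[
M=H^2(\Xb,\mu).
\]

\begin{prop}\label{p:Br}
\textup{(i)} Suppose that $\Pic(\Xb)$ is torsion-free. If $K/k$ is a finite extension with $M^{\Gamma_K}=M^{\Gamma_k}$, then the images of $\Br(X)$ and $\Br(K)$ generate $\Br(X_K)$.

\textup{(ii)} Under \textup{(H)}, there is a finite Galois extension $k'/k$ such that $\Gamma_{k'}$ acts trivially on $M$.
\end{prop}

\begin{proof}
(i) The Kummer sequence gives $H^1(\Xb,\mu)=\Pic(\Xb)_{\mathrm{tors}}=0$. Since $\bar k^*/\mu$ is uniquely divisible, (B1) gives $H^3(K,\mu)=0$. The Hochschild--Serre spectral sequence therefore yields an exact sequence
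\[
H^2(K,\mu)\to H^2(X_K,\mu)\to M^{\Gamma_K}\to0,
\]
and likewise over $k$. A class in $\Br(X_K)$ is torsion, so it lifts to some $\beta\in H^2(X_K,\mu)$. The image of $\beta$ in $M$ lies in $M^{\Gamma_K}=M^{\Gamma_k}$, so it is also the image of some $\alpha\in H^2(X,\mu)$. Then $\beta-\alpha_K$ comes from $H^2(K,\mu)$, which proves (i).

(ii) The Kummer sequence also gives an exact sequence of $\Gamma_k$-modules
\[
0\to\Pic(\Xb)\otimes\Q/\Z\to M\to\Br(\Xb)\to0.
\]
By (B2), we can choose finitely many generators of $\Pic(\Xb)$ and a finite subset of $M$ mapping onto $\Br(\Xb)$. Some open normal subgroup of $\Gamma_k$ fixes all these elements, and it acts trivially on $M$.
\end{proof}

\subsection{Fields with prescribed completions}

\begin{lem}\label{l:field}
Let $k'/k$ be a finite extension, $S$ a finite set of places of $k$, and $d\geq1$. For $v\in S$, let $R_v$ be an \'etale $k_v$-algebra of dimension $d$. There is a field extension $K/k$ of degree $d$, linearly disjoint from $k'$, such that $K\otimes_kk_v\simeq R_v$ for all $v\in S$.
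\end{lem}

\begin{proof}
As $k_v$ is infinite, $R_v\simeq k_v[t]/(f_v)$ for a monic separable polynomial $f_v$ of degree $d$. Choose a finite place $u\notin S$ that is unramified in $k'$, and put $f_u=t^d-\pi$, where $\pi$ is a uniformizer of $k_u$. By weak approximation in $k$, there is a monic $f\in k[t]$ of degree $d$ as close as we wish to $f_v$ for all $v\in S\cup\{u\}$.

Krasner's lemma \cite[Proposition 3.5.74]{Poo} gives $k_v[t]/(f)\simeq R_v$ for $v\in S$. Moreover, $f$ is an Eisenstein polynomial at $u$, hence also at any place of $k'$ above $u$. So $f$ is irreducible over $k'$, and we take $K=k[t]/(f)$.
\end{proof}

\subsection{Local 0-cycles as norms of an adelic point}\label{ss:lift}

\begin{prop}\label{p:lift}
Assume \textup{(H)}. Let $\{z_v\}\perp\Br(X)$ be a family of 0-cycles of degree $\delta$, let $S$ be a finite set of places, and let $n\geq1$. There are a finite extension $K/k$ with $[K:k]\equiv\delta\pmod n$ and a point $\{x_w\}\in X(\mathbb{A}_K)^{\Br(X_K)}$ such that
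\[
\sum_{w\mid v}N_{K_w/k_v}\,x_w\equiv z_v\pmod{nZ_0(X_v)}\qquad\text{for all }v\in S.
\]
\end{prop}

\begin{proof}
By (B2), a finite set $B\subset\Br(X)$ generates $\Br(X)/\Br(k)$. We may replace $n$ by a multiple and enlarge $S$. So assume that $n$ kills $B$ and that the conclusions of (B3) hold for all $v\notin S$.

For $v\in S$, make $z_v$ effective by adding multiples of $ne$ to its coefficients. The resulting degrees are all congruent to $\delta$ modulo $ne$. By adding positive multiples of $nP_{k_v}$, we obtain effective cycles $y_v\equiv z_v\pmod{nZ_0(X_v)}$ of one and the same degree $d\geq1$, with $d\equiv\delta\pmod n$.

Write $y_v=\sum_iQ_{v,i}$ as a sum of closed points, with repetitions allowed. Apply Lemma \ref{l:field} to the algebras $R_v=\prod_ik_v(Q_{v,i})$ and the field $k'$ of Proposition \ref{p:Br}(ii), and embed the resulting field $K$ in $\bar k$. Then $\Gamma_K$ surjects onto $\Gal(k'/k)$, so $M^{\Gamma_K}=M^{\Gamma_k}$.

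For $v\in S$, the places $w\mid v$ of $K$ correspond to the indices $i$, with $K_w\simeq k_v(Q_{v,i})$. Thus $Q_{v,i}$ defines a point $x_w\in X(K_w)$, and $\sum_{w\mid v}N_{K_w/k_v}\,x_w=y_v$. For $w$ above a place $v\notin S$, take any $x_w\in X(k_v)\subset X(K_w)$. For $b\in B$, the places outside $S$ contribute nothing to the pairings. Using \eqref{eq:inv} and then $nb=0$, we get
\[
\sum_w\inv_wb(x_w)=\sum_{v\in S}\inv_v\langle y_v,b\rangle=\sum_{v\in S}\inv_v\langle z_v,b\rangle=0.
\]
By reciprocity, $\{x_w\}$ is also orthogonal to $\Br(K)$. By Proposition \ref{p:Br}(i), it is orthogonal to all of $\Br(X_K)$.
\end{proof}

\subsection{Proof of Theorem B, in all degrees}

Theorem B is contained in the case $\delta=1$ of the next statement.

\begin{thm}\label{t:main}
Assume \textup{(H)} and let $\delta\in\Z$.

\textup{(i)} If \textup{(pt-HP)} holds and some family of local 0-cycles of degree $\delta$ is orthogonal to $\Br(X)$, then $X$ has a 0-cycle of degree $\delta$.

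\textup{(ii)} If \textup{(pt-WA)} or \textup{(0cyc-WA)} holds, then $X$ satisfies $(\WA^\delta)$.
\end{thm}

\begin{proof}
Let $\{z_v\}$, $S$ and $n$ be as in $(\WA^\delta)$; for (i), take $S=\emptyset$ and $n=1$. Apply Proposition \ref{p:lift} with $ne$ in place of $n$. It gives $K$ and $\{x_w\}$, with $[K:k]=\delta+ner$ for some $r\in\Z$.

There is a 0-cycle $c$ of degree $1$ on $X_K$ such that $c=x_w$ in $\CH_0(X_{K_w})/n$ for all $w$ above $S$. Under (pt-HP), take any $K$-point. Under (pt-WA), take a $K$-point close to these $x_w$ and use (C1). Under (0cyc-WA), this is the hypothesis itself. The 0-cycle
\[
z=N_{K/k}\,c-nrP
\]
has degree $\delta$. For $v\in S$, formula \eqref{eq:norm} gives $z=\sum_{w\mid v}N_{K_w/k_v}\,x_w=z_v$ in $\CH_0(X_v)/n$.
\end{proof}

\subsection{The sequence $(E)$ in the rationally connected case}\label{ss:RC}

Together with Theorem \ref{t:main}(ii), and with Proposition \ref{p:E} for $(E_0)$, the following proposition completes the proof of Theorem A.

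\begin{prop}\label{p:RC}
If $X$ is rationally connected and satisfies $(\WA^\delta)$ for all $\delta\in\Z$, then $(E)$ is exact for $X$.
\end{prop}

\begin{proof}
Let $\{\hat z_v\}\in\prod_v\CH_0'(X_v)^\wedge$ be orthogonal to $\Br(X)$. The degree of $\hat z_v$ lies in $\Zh$ for finite $v$ and in $\Z/2$ for real $v$. Pair the family with a class of $\Br(k)$ whose invariants are $1/j$ and $-1/j$ at two given places and $0$ elsewhere. Here $j$ is arbitrary if both places are finite, and $j=2$ if one is finite and the other real. We find that a single $\delta\in\Zh$ is the degree at every finite place, and reduces to the degree at every real place. Since $\Zh=\Z+e\Zh$, we may subtract an element of $\Zh P\subset\CH_0(X)^\wedge$ and assume that $\delta\in\Z$.

Each $\hat z_v$ is now the image of a 0-cycle $z_v$ of degree $\delta$. For finite $v$, \eqref{eq:split} and (C2) give $\hat z_v=a+t\,c_{k_v}$ with $a\in A_0(X_v)$ and $t\in\Zh$. The equation $t\deg(c_{k_v})=\delta$ forces $t\in\Z$, because $\Zh/\Z$ is torsion-free. For archimedean $v$, lift $\hat z_v\in\CH_0'(X_v)$ to a 0-cycle and correct its degree by a multiple of the norm of a $\bar k_v$-point.

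Take $m$ as in (C2). By (C3), the set $S$ of places with $A_0(X_v)\neq0$ is finite. Property $(\WA^\delta)$ gives a 0-cycle $z$ of degree $\delta$ with $z-z_v\in m\CH_0(X_v)$ for $v\in S$. As this difference has degree $0$, it lies in $mA_0(X_v)=0$. For $v\notin S$, it lies in $A_0(X_v)=0$. So $z$ maps to $\{\hat z_v\}$.
\end{proof}

\section{Some remarks on the proof}\label{s:rem}

\subsection{}
The Hasse principle part of Theorem B uses none of (C1)--(C3), and its weak approximation part uses only (C1). The results (C2) and (C3) enter only in Proposition \ref{p:RC}.

Given (C2), the statement (C3) is in fact forced by the conclusion of that proposition. Indeed, $A_0(X)^\wedge=A_0(X)$ is countable and $\Br(X)/\Br(k)$ is finite. If $(E_0)$ is exact, then $\prod_vA_0(X_v)$ is countable, so almost all of its factors vanish.

\subsection{}
Proposition \ref{p:Br}(i) does not require $\Br(\Xb)$ to be finite. One more local condition on $K$ therefore allows us to weaken (H).

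\begin{prop}
Proposition \ref{p:lift} and Theorem \ref{t:main} remain true if, instead of \textup{(H)}, one assumes that $\Pic(\Xb)$ is torsion-free and $\Br(X)/\Br(k)$ is finite.
\end{prop}

\begin{proof}
Only the choice of $K$ in the proof of Proposition \ref{p:lift} has to change. There, once $S$ is fixed, the degree $d$ can be taken arbitrarily large. Let $L/k$ be the Galois extension, possibly infinite, cut out by the action of $\Gamma_k$ on $M$. It suffices to arrange that $K\cap L=k$, for then $\Gamma_K$ surjects onto $\Gal(L/k)$ and $M^{\Gamma_K}=M^{\Gamma_k}$.

Choose a finite place $u\notin S$ of good reduction for $X$, with uniformizer $\pi$ and residue characteristic $p$. By smooth and proper base change, inertia at $u$ acts trivially on the prime-to-$p$ part of $M$. The group $M[p]$ is finite, being a quotient of $H^2(\Xb,\mu_p)$; put $g=|\Aut(M[p])|$. An automorphism that is trivial on $M[p]$ is trivial on every $M[p^{i+1}]/M[p^i]$, and so has $p$-power order on every $M[p^i]$. Hence the ramification indices above $u$ in finite subextensions of $L$ involve only primes dividing $pg$.

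Take $d>2pg$. By Bertrand's postulate there is a prime $q$ with $d/2<q\leq d$. Apply Lemma \ref{l:field} with $k'=k$ to the set $S\cup\{u\}$, prescribing at $u$ the algebra
\[
R_u=k_u(\pi^{1/q})\times k_u^{\,d-q}.
\]
Then $K$ has a place of ramification index $q$ over $k$. As $q>pg$, this place also has ramification index $q$ over $K\cap L$. So $[K:K\cap L]\geq q>d/2$, and $K\cap L=k$.
\end{proof}

K3 surfaces satisfy these weaker hypotheses, by Skorobogatov and Zarhin \cite[Theorem 1.2]{SZ}. We thus recover Ieronymou's passage from rational points to 0-cycles on K3 surfaces \cite{Ier}, without the boundedness theorem of Orr and Skorobogatov \cite{OS}. Liang, Liu and Zhang \cite{LLZ} obtain related results for the same class of varieties by means of symmetric products.

\end{document}
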